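\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\Tr}{Tr}

\title[Negative partitions and Type II depth]
{Negative Latin Square Partitions and\\
the Depth of Type II Bent Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cells of a bent partition of $\F_p^{2m}$ of depth $K$ follow one of two
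size patterns.  Spreads realize the first for every power $K$ of $p$, whereas
the second, Type~II, has been known only for $K\le4$.  We determine the depths
of Type~II: every power of $p$ occurs if $p\in\{2,3\}$, and none occurs if
$p\ge5$.  In particular, NLP-packings with arbitrarily many parts exist.  The
construction is a special case of an asymptotic existence theorem.  Let $s$ be
a power of $p$, and prescribe positive densities in $\Z[1/p]$ with sum one.
For all large $m$, the nonzero vectors of $\F_s^{2m}$ split into
scalar-invariant negative Latin square type partial difference sets with those
densities, provided only that the required sizes are divisible by $s-1$.  The
proof rounds a function and its Fourier transform simultaneously, by an
absorption argument.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and put $q=p^m$.  Following Anbar and Meidl~\cite{AM}, a
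partition
\[
  \F_p^{2m}=A_0\sqcup\cdots\sqcup A_{K-1},\qquad p\mid K,
\]
is a bent partition of depth $K$ when each function that is constant on the
cells, and takes each value of $\F_p$ on $K/p$ of them, is bent.  Their
cell-size theorem~\cite[Theorem~3]{AM} leaves two possibilities.  After
renumbering, $A_1,\dots,A_{K-1}$ all have size $q(q-1)/K$ (Type~I) or all have
size $q(q+1)/K$ (Type~II).

Wu~\cite{Wu} proved that $K$ is always a power of $p$.  This settles which
depths occur in Type~I, because spreads supply every power.  It leaves Type~II
open.  Elliptic quadratic forms give depths $2$, $3$ and $4$, and Kholosha and
Pal~\cite{KP} recorded in October 2026 that no deeper example was known.
Wang, Wei, Fu, Li and Li~\cite{WWFLL} excluded Type~II for $p\ge5$ when the
generated functions are weakly regular.

The same barrier appears for partial difference sets.  The NLP-packings
tabulated by Jedwab and Li~\cite{JL} divide the nonzero elements of a group
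into at most four parts.  More broadly, unions of spread elements give Latin
square type sets with every parameter, but there is no such source for the
negative Latin square type.  Its known families come from special structures,
such as quadrics and cyclotomy, and have special
parameters~\cite{BMW,CK,FWXY,MX}.

Our approach is to prescribe the densities $\alpha=(\alpha_0,\dots,\alpha_d)$
first.  Encode a partition by the function $f$ equal to
$\phi_i=\mathbf e_i-\alpha$ on $A_i$, and let $f^*$ be \emph{minus} its unitary
Fourier transform.  It suffices to arrange that
\[
  f\text{ and }f^*\text{ take values in }\{\phi_0,\dots,\phi_d\},
  \qquad f(0)=f^*(0)=\phi_0.
\]
This is easy if values in the convex hull of the $\phi_i$ are allowed.  We
round such a fractional solution on both sides, in a larger space, and absorb
the discrepancy between the two roundings in the new part of that space.

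There are three main results.
\begin{enumerate}[label=(\roman*),leftmargin=*]
  \item Over any finite field of characteristic $p$, for any densities in
        $\Z[1/p]$ and in all large even dimensions, the evident divisibility
        condition suffices for a partition into negative Latin square type
        sets (Theorem~\ref{thm:main}).
  \item Type~II bent partitions of depth $K$ exist exactly when
        $p\in\{2,3\}$ and $K$ is a power of $p$ (Corollary~\ref{cor:depth}).
        Weak regularity is not assumed.
  \item The same answer holds for NLP-packings in abelian $p$-groups, and
        there are two-weight codes of negative Latin square type for every
        admissible density (Corollaries~\ref{cor:nlp} and~\ref{cor:codes}).
\end{enumerate}

Several ingredients have classical models.  The rows and columns of
Section~\ref{sec:fill} are a form of Agievich's bent
rectangles~\cite{Agievich}, and Lemma~\ref{lem:fill} glues quadratic forms in
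the manner of~\cite{CMM}.  Making an integral solution nonnegative by adding a
uniform one goes back to Graver and Jurkat~\cite{GJ} and
Wilson~\cite{Wilson73}, and the choice of field elements in prescribed
cyclotomic classes to Wilson~\cite{Wilson72}.  The grids of
Section~\ref{sec:absorb} are inspired by the exchange configurations of design
theory~\cite{Keevash,KSS} and by the product tilings of~\cite{GLT}.  What is
new, as far as we know, is an absorber for a function together with its Fourier
transform.

\section{Definitions}

Let $s$ be a power of $p$, and put $\F=\F_s$ and $R=\Z[1/p]$.  Fix a
nontrivial additive character $\psi$ of $\F$.  Linearity and the dual space
$V^\vee$ refer to $\F$ unless another field is named.  A set or function is
\emph{invariant} if scalar multiplication by $\F^\times$ preserves it.  Two
functions are \emph{equidistributed} if they take each value equally often.

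A function is \emph{zero-sum} if its values add to zero.  Grouping a Fourier
expansion by lines shows that each zero-sum function on a finite vector space
$U$ has the form
\begin{equation}\label{eq:lines}
  \sum_a\mu_a\circ a,
\end{equation}
where $a$ runs over one nonzero form on each line of $U^\vee$, and each
$\mu_a$ is a zero-sum function on $\F$.

If $V$ has even dimension and $|V|=q^2$, define
\[
  f^*(u)=-\frac1q\sum_{v\in V}f(v)\psi(u(v))\qquad(u\in V^\vee).
\]
If $f$ is invariant, then so is $f^*$, and $f^{**}=f$.  If $f$ is also
integer-valued, then so is $qf^*$.  For a subspace $L$ of half the dimension
of its ambient space,
\begin{equation}\label{eq:subspace}
  \1_L^*=-\1_{L^\perp},\qquad (f\otimes\1_L)^*=f^*\otimes\1_{L^\perp}.
\end{equation}

In an abelian group of order $q^2$, an $\NL(q,r)$ \emph{set} is a set of
$r(q+1)$ nonzero elements whose nontrivial character sums lie in $\{r,r-q\}$.
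Equivalently, it is a regular partial difference set with the negative Latin
square type parameters $(q^2,\,r(q+1),\,r^2+3r-q,\,r^2+r)$; see
\cite[Section~2]{JL}.

Fix $d\ge1$ and a vector $\alpha=(\alpha_0,\dots,\alpha_d)$ of positive
elements of $R$ with sum $1$.

\begin{definition}
A \emph{negative partition} of $V$ with densities $\alpha$ is a partition into
invariant sets $A_0\ni0,A_1,\dots,A_d$ such that $A_0\setminus\{0\}$ is an
$\NL(q,\alpha_0q-1)$ set and $A_i$ is an $\NL(q,\alpha_iq)$ set for $i\ge1$.
\end{definition}

Let $\phi_i=\mathbf e_i-\alpha\in\mathbb R^{d+1}$ and
$\Phi=\{\phi_0,\dots,\phi_d\}$.  Write $\Delta_M$ for the set of averages of
$M$ elements of $\Phi$, with repetition allowed.  Call an invariant function
$f$ a \emph{solution} if $f$ and $f^*$ are $\Phi$-valued and
$f(0)=f^*(0)=\phi_0$.  Its fibres $A_i=f^{-1}(\phi_i)$ then satisfy
\begin{equation}\label{eq:sums}
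  \sum_{v\in A_i}\psi(u(v))
  =\alpha_iq^2\1_{u=0}+\alpha_iq-q\1_{f^*(u)=\phi_i},
\end{equation}
so they form a negative partition with densities $\alpha$.

\section{A filling lemma}
\label{sec:fill}

Given spaces $Z$ and $H$ of equal dimension, put $V=H^\vee\times Z$.  Identify
$V^\vee$ with $H\times Z^\vee$ through the pairing $y(\eta)-\zeta(z)$.
\emph{Row} $z$ is the subset $H^\vee\times\{z\}$ of $V$, and \emph{column}
$\eta$ is the subset $\{\eta\}\times Z^\vee$ of $V^\vee$.  An invariant
function $g$ is \emph{remote} if $g$ vanishes on row $0$ and $g^*$ vanishes on
column $0$.

For $z\ne0$, $\eta\ne0$ and a zero-sum function $\mu$ on $\F$, define
\[
  \mathsf R_{z,\eta,\mu}(y,\lambda z)=\mu\bigl(y(\eta)/\lambda\bigr),\qquad
  \mathsf C_{z,\eta,\mu}(\lambda\eta,\zeta)=\mu\bigl(\zeta(z)/\lambda\bigr)
  \qquad(\lambda\in\F^\times),
\]
with value zero on all other rows and columns.  Neither function changes when
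$(z,\eta)$ is replaced by $(\lambda z,\eta/\lambda)$.  We have
$\mathsf R_{z,\eta,\mu}=\sum_t\mu(t)\1_{L_t}$ and
$\mathsf C_{z,\eta,\mu}=\sum_t\mu(t)\1_{L_t^\perp}$, where
$L_t=\{(y,\lambda z):\lambda\in\F,\ y(\eta)=\lambda t\}$.  Hence
\begin{equation}\label{eq:entry}
  \mathsf R_{z,\eta,\mu}^*=-\mathsf C_{z,\eta,\mu}.
\end{equation}

\begin{lemma}[Transport]
\label{lem:transport}
Let $g$ be remote, and let $\iota:Z\to Z'$ and $\iota':H\to H'$ be linear
injections, with $\dim Z'=\dim H'$.  Define
$\tilde g(y,\iota z)=g(y\circ\iota',z)$, with value zero on other rows.  Then
$\tilde g^*(\iota'\eta,\zeta)=g^*(\eta,\zeta\circ\iota)$, and $\tilde g^*$
vanishes on other columns.
\end{lemma}

\begin{proof}
Since $g^*$ vanishes on column $0$, the function $g$ is zero-sum on every row.
By~\eqref{eq:lines} and invariance, it is a sum of functions
$\mathsf R_{z,\eta,\mu}$.  Each of these is carried to
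$\mathsf R_{\iota z,\iota'\eta,\mu}$, so~\eqref{eq:entry} applies.
\end{proof}

A \emph{strip of order} $S$ is a set $U\setminus U'$, where $U'\subset U$ are
subspaces of sizes $S$ and $S^2$.

\begin{lemma}[Strip filling]
\label{lem:fill}
Let $S$ be a power of $s$ with $S\alpha$ integral, and choose strips of order
$S$ in $Z$ and in $H$.  There is a remote $g$ such that $g$ is $\Phi$-valued on
the rows of the first strip, $g^*$ is $\Phi$-valued on the columns of the
second, and both vanish elsewhere.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transport} we may take $Z=H=E^2$, where $E=\F_S$ and both
strips consist of the vectors with nonzero second coordinate.  Combine the two
first coordinates of $V$ into an element of $\F_{S^2}$, and do the same in
$V^\vee$.  We can choose these coordinates $(w,y,z)$ and $(u,\eta,\zeta)$ in
$\F_{S^2}\times E\times E$ so that the pairing is
$\Tr_{E/\F}(wu^S+w^Su+y\eta-z\zeta)$.  Put $\Psi=\psi\circ\Tr_{E/\F}$.  For
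$a\in E^\times$ let
\[
  g_a=\1_{z\ne0}\,\Psi\bigl(a(y/z+w^{S+1}/z^2)\bigr).
\]
In the sum defining $g_a^*$, summation over $y$ forces $\eta\ne0$ and
$z=-a/\eta$.  Completing the square gives
$\sum_w\Psi(cw^{S+1}+wu^S+w^Su)=-S\,\Psi(-u^{S+1}/c)$ for $c\in E^\times$.
Therefore
\[
  g_a^*=\1_{\eta\ne0}\,\Psi\bigl(a(\zeta/\eta-u^{S+1}/\eta^2)\bigr).
\]
Let $\rho:E\to\Phi$ take the value $\phi_i$ exactly $S\alpha_i$ times.  It is
zero-sum, hence a combination of nontrivial characters, and
$g=\1_{z\ne0}\,\rho(y/z+w^{S+1}/z^2)$ has the stated properties.
\end{proof}

The lemma supplies the negative sign for all densities, but only away from the
origin.  The next section provides the means of reaching the origin.

\section{An absorption lemma}
\label{sec:absorb}

Let $V_0$ have even dimension and order $S^2$, with $S\alpha$ integral, and put
$E=\F_S$.

\begin{definition}
\label{def:absorbable}
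Let $D\subset V_0$ and $D'\subset V_0^\vee$ be nonempty invariant sets of equal
size, and let $x\in\mathbb R^{d+1}$.  The triple $(D,D',x)$ is
\emph{absorbable} if the following hold for some power $M>1$ of $s$.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
  \item There are a half-dimensional subspace $Y$ with
        $D\cap Y=\emptyset$ and $D'\cap Y^\perp=\emptyset$, and an invariant
        $g:V_0\to\Delta_M$ equidistributed with $g^*$, such that
        \[
          g|_Y=0,\qquad g^*|_{Y^\perp}=0,\qquad g|_D=x,\qquad g^*|_{D'}=x.
        \]
  \item There is an invariant function $P$ such that $P-\1_D$ and
        $P^*-\1_{D'}$ take values in $M\Z$.
\end{enumerate}
\end{definition}

\begin{lemma}[Absorption]
\label{lem:absorb}
Let $(D,D',x)$ be absorbable.  There are an $E$-space $Z_1$ and an invariant
function $h$ on $V_0\times Z_1^\vee\times Z_1$ such that
\begin{align*}
  h(v,y,z)&\in\Phi\quad(z\ne0),
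    & h^*(u,\eta,\zeta)&\in\Phi\quad(\eta\ne0),\\
  x+h(v,y,0)&\in\Phi\quad(v\in D),
    & x+h^*(u,0,\zeta)&\in\Phi\quad(u\in D'),\\
  h(v,y,0)&=0\quad(v\notin D),
    & h^*(u,0,\zeta)&=0\quad(u\notin D').
\end{align*}
\end{lemma}

The proof occupies this section.  We break each rounding error into terms
$\mathsf R$ or $\mathsf C$, and first balance these terms using many overlapping
rounded copies of $g$.  A covering construction separates the copies, but
also multiplies the pair $(D,D')$.  A tiling argument then cancels all its
copies but one.

Identify $V_0$ with $E^\vee\times E$ so that $Y$ is row $0$.  Then $g$ is
remote.  Let $J=\F_M$, and let $\mathcal A$ contain one nonzero form on each
line of $J^\vee$.  For each $x'\in\Delta_M$ choose a zero-sum function
$\nu_{x'}$ on $J$ such that $x'+\nu_{x'}$ is $\Phi$-valued.  Write
$\nu_{x'}=\sum_{a\in\mathcal A}\nu_{x',a}\circ a$ as in~\eqref{eq:lines}.

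Choose $\ell$ with $M^{2\ell}\ge S$.  Let $Q_+$ and $Q_-$ be a hyperbolic and an
elliptic nondegenerate quadratic form on $J^{2\ell}$ over $J$.  On
$X=J\times J^{2\ell}$ put $\theta_\pm(j,w)=j+Q_\pm(w)$.  For $a\in\mathcal A$,
let $\mathcal L_a^\pm$ consist of the affine forms
\[
  (j,w)\longmapsto a\bigl(j+Q_\pm(w)-Q_\pm(w-w_0)\bigr)
  \qquad(w_0\in J^{2\ell}).
\]
Their linear parts are the forms $a(j)+a'(w)$ with $a'\in(J^{2\ell})^\vee$, each
occurring once.  All nontrivial Gauss sums of $Q_\pm$ equal $\pm M^\ell$, so
\begin{equation}\label{eq:sign}
  \sum_{l\in\mathcal L_a^\pm}\mu\circ l=\pm M^\ell\,\mu\circ a\circ\theta_\pm
\end{equation}
for every nontrivial character $\mu$ of $\F$, and hence for every zero-sum
$\mu$.

\medskip\noindent\emph{Tokens.}
Fix a representative of each $\F^\times$-orbit in $V_0\setminus Y$ and in
$V_0^\vee\setminus Y^\perp$.  A \emph{row token} is a representative
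$(y_0,z_0)\in V_0$ with a \emph{colour} $x'\in\Delta_M$.  A \emph{column token}
is a representative $(\eta_0,\zeta_0)\in V_0^\vee$ with a colour.

Let $Z,H$ be $E$-spaces.  A token is \emph{placed} in $(Z,H)$ by choosing
$b\in Z$, $c\in H$, and an affine map $\Theta$ into $X$.  The domain of $\Theta$
is $H^\vee$ for a row token and $Z^\vee$ for a column token.  We allow $b=0$
and $c=0$.  Define $y|_c,\zeta|_b\in E^\vee$ by $y|_c(\eta)=y(\eta c)$ and
$\zeta|_b(z)=\zeta(zb)$.

An \emph{entry} is a triple $[z,\eta,t]\in Z\times H\times\F$ with a label in
$\Delta_M\times\mathcal A$, subject to
$[z,\eta,t]=[\lambda z,\eta/\lambda,t]$ for $\lambda\in\F^\times$.  For each
$a\in\mathcal A$, a placed token of colour $x'$ has $n=SM^{2\ell}$ entries with
label $(x',a)$, counted with multiplicity:
\begin{itemize}[leftmargin=*]
  \item a row token has, for $\eta\in E$ and $l\in\mathcal L_a^+$, the entry
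        $[z_0b,\eta',t]$ defined by
        \[
          y(\eta')+t=(y|_c-y_0)(\eta)+l(\Theta y)\qquad(y\in H^\vee);
        \]
  \item a column token has, for $z\in E$ and $l\in\mathcal L_a^-$, the entry
        $[z',\eta_0c,t]$ defined by
        \[
          \zeta(z')+t=(\zeta|_b-\zeta_0)(z)+l(\Theta\zeta)
          \qquad(\zeta\in Z^\vee).
        \]
\end{itemize}

\noindent\emph{Blocks.}
A \emph{core} is a function $g'=g\circ\sigma$, where $\sigma$ is a linear
automorphism of $V_0$ preserving $Y$.  It is remote and equidistributed with
$g'^*$.  A \emph{full block} consists of a core $g'$, a row token of colour
$g'(v)$ at every representative $v$, and a column token of colour $g'^*(u)$ at
every representative $u$.  We divide the full block with core $g$ in two.  The
\emph{bare block} consists of its tokens in $D$ and $D'$, and has no core.  The
\emph{stripped block} consists of $g$ and the other tokens.

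A block is placed by placing all its tokens with a common pair $(b,c)$.  A bare
and a stripped block with the same $(b,c)$ can be \emph{merged} into a full
block.  The \emph{boundary} $\partial$ of a placed block is the sum of the
entries of its row tokens minus the sum of those of its column tokens, in the
free abelian group on entries.  A \emph{system} is a finite family of placed
blocks.  It is
\begin{itemize}[leftmargin=*]
  \item \emph{closed} if the boundaries sum to zero;
  \item \emph{separated} if the vectors $b$ are nonzero and pairwise
        nonproportional over $E$, and so are the vectors $c$;
  \item \emph{good} if it is closed and separated, and its blocks other than
        bare ones fall into \emph{packets} of $S$ blocks, in each of which the
        vectors $b$ form an affine $E$-line, as do the vectors $c$.
\end{itemize}
A pair of $E$-linear maps $Z\to Z'$, $H\to H'$ acts on placements, with each
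$\Theta$ composed with the appropriate transpose.  It preserves closedness, and
it preserves goodness if both maps are injective.  A merged block inherits the
packet of its stripped part.

\begin{lemma}[Realization]
\label{lem:realize}
Let $\dim Z=\dim H$.  Suppose that a closed separated system consists of one
bare block, placed at $(b_0,c_0)$, and full blocks.  There is an invariant $h$
on $H^\vee\times Z$ such that $h$ is $\Phi$-valued on the rows $E^\times b$ of
the full blocks, $x+h(y,zb_0)\in\Phi$ when $(y|_{c_0},z)\in D$, and $h=0$
elsewhere.  The corresponding statements hold for $h^*$, with the columns
$E^\times c$ and the set $D'$.
\end{lemma}

\begin{proof}
Every entry $[z,\eta,t]$ that occurs belongs both to a row token and to a
column token, so $z\ne0$ and $\eta\ne0$.  If its label is $(x',a)$, attach to it
the function $\mu=\nu_{x',a}(\,\cdot+t)/(SM^\ell)$.

Sum $\mathsf R_{z,\eta,\mu}$ over the entries of a row token.  The result is
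invariant and supported on the rows $\F^\times z_0b$.  At $(y,z_0b)$, the sum
over $\eta\in E$ vanishes unless $y|_c=y_0$.  By~\eqref{eq:sign}, the value
there is
\[
  \1_{y|_c=y_0}\,\nu_{x'}(\theta_+(\Theta y)).
\]
In the same way, summing $-\mathsf C_{z,\eta,\mu}$ over the entries of a column
token gives the value
$\1_{\zeta|_b=\zeta_0}\,\nu_{x'}(\theta_-(\Theta\zeta))$ at $(\eta_0c,\zeta)$.
Here the minus sign is cancelled by the one in~\eqref{eq:sign}.

Let $h$ be the sum of the functions of all row tokens and of all cores,
transported along $z\mapsto zb$ and $\eta\mapsto\eta c$.  By closedness,
\eqref{eq:entry} and Lemma~\ref{lem:transport}, $h^*$ is the sum of the
functions of all column tokens and of the transported functions $g'^*$.
Different blocks occupy different rows and different columns, and each
$x'+\nu_{x'}$ is $\Phi$-valued.  The assertions follow.
\end{proof}

\begin{lemma}[Integral relation]
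\label{lem:integral}
There are closed systems $\Gamma^+$ and $\Gamma^-$ in $(E,E)$, each with exactly
one block that is not full.  That block has $b=c=1$, and is bare in $\Gamma^+$
and stripped in $\Gamma^-$.  In both systems, the blocks that are not bare fall
into groups of $S$ blocks with equal $(b,c)$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ contain every placement in $(E,E)$ of every full block.  As
the placement of a block varies, each of its entries is uniformly distributed
on $E\times E\times\F$.  A full block has equally many row and column tokens
of each colour.  Thus $\mathcal U$ is closed.

A \emph{move} is the change of boundary caused by altering $\Theta$ for one
token of colour $x$ in one member of $\mathcal U$.  The negative of a move is a
move.  The stabilizer of $Y$ is transitive on $V_0\setminus Y$ and on
$V_0^\vee\setminus Y^\perp$, so moves are available at every representative and
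for every $(b,c)$.  Let $\Lambda$ be the group they generate.  Let $T$ be the
bare block placed with $b=c=1$ and all $\Theta=0$.  We claim that
$\partial T\in\Lambda$.

Only labels $(x,a)$ are involved.  We indicate $a$ by a subscript, and omit the
subscript for the sum over $a$.  A set written in place of a coordinate means
an average over that set.

\smallskip\noindent\emph{Step 1: $\partial T\in R\Lambda$.}
Averaging over $\Theta$ shows that the entries of a row token of $T$ in row $z$
sum to $n[z,E,\F]$ modulo $R\Lambda$.  Now fix $a$ and take a column token with
$b=0$.  Average over all $c$, and over those $\Theta$ with image in
$J\times\{0\}$ for which $a\circ\Theta$ has linear part $\zeta\mapsto\zeta(z)$.
Any two distinct forms in $\mathcal A$ are independent, so the result is
\[
  n[z,E,\F]_a+\sum_{a'\ne a}n[E,E,\F]_{a'}.
\]
With $\Theta$ unrestricted, the result is $n[E,E,\F]$.  All these averages are
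over sets of $p$-power size, so $[z,E,\F]_a\equiv[E,E,\F]_a$ modulo
$R\Lambda$.  Every row token of $T$ therefore contributes $n[E,E,\F]$ modulo
$R\Lambda$.  By symmetry, so does every column token.  Since $|D|=|D'|$, the
contributions cancel.

\smallskip\noindent\emph{Step 2: $(s-1)\partial T\in\Lambda$.}
For $v$ in $V_0$ or $V_0^\vee$, put
$\delta_v=\sum_{\lambda\in\F^\times}\1_{\{\lambda v\}}$.  Define the
\emph{count} of a combination of entries by
$[z,\eta,t]_a\mapsto[z,\eta,\F]_a$.  For $a\in\mathcal A$ and
$\tau\in\F^\times$, define its \emph{shadow} at $(a,\tau)$ by discarding the
other labels and mapping
\[
  [z,\eta,t]_a\longmapsto
  \sum_y\psi\bigl(\tau(y(\eta)+t)\bigr)\delta_{(y,z)}
  =-\Bigl(\sum_\zeta\psi\bigl(\tau(\zeta(z)+t)\bigr)
          \delta_{(\eta,\zeta)}\Bigr)^{\!*}.
\]
The equality follows from character orthogonality, and both maps respect the
identification of entries.

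A combination with zero count and zero shadows is zero.  To see this, fix $a$
and replace each entry by the sum of the $s-1$ triples
$(\lambda z,\eta/\lambda,t)$.  This injective operation produces a function
$k$ on $E\times E\times\F$, and the shadow at $(y,z)$ is
$\sum_{\eta,t}k(z,\eta,t)\psi(\tau(y(\eta)+t))$.  Vanishing shadows make $k$
independent of $t$, and vanishing count then gives $k=0$.

By~\eqref{eq:sign}, the entries of a row token and of a column token have
respective total shadows
\begin{equation}\label{eq:shadow}
\begin{gathered}
  SM^\ell\sum_{y|_c=y_0}\psi\bigl(\tau a(\theta_+(\Theta y))\bigr)
     \delta_{(y,z_0b)},\\
  SM^\ell\sum_{\zeta|_b=\zeta_0}\psi\bigl(\tau a(\theta_-(\Theta\zeta))\bigr)
     \delta_{(\eta_0c,\zeta)}^*.
\end{gathered}
\end{equation}
Use (B) to write $\1_D=P+MP_1$ and $\1_{D'}=P^*+MP_2$, with $P_1,P_2$ invariant
and integer-valued.  Every shadow of $(s-1)\partial T$ equals
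\[
  (s-1)SM^\ell(\1_D-\1_{D'}^*)
  =SM^{\ell+1}\Bigl(\sum_vP_1(v)\delta_v-\sum_uP_2(u)\delta_u^*\Bigr).
\]
Take a row token with $c=1$, and add the moves from $\Theta=0$ to the constant
map $(j,0)$, over all $j\in J$.  The sum has zero count, and all its shadows are
$-SM^{\ell+1}\delta_{(y_0,z_0b)}$.  Every $\delta_v$ arises in this way, and
column tokens likewise give every $\delta_u^*$.  We can therefore remove the
shadows of $(s-1)\partial T$ by moves, without changing its count.

By~\eqref{eq:shadow}, a row token with $y_0\ne0$ and $c=0$ has zero shadows for
every $\Theta$.  Its row $z=z_0b$ is arbitrary.  If $\Theta$ is linear with
image in $\{0\}\times J^{2\ell}$, its count is $n[z,U,\F]$, where
$U\subseteq E$ is the image of the transpose of $\Theta$.  Every subspace $U$
occurs, because $M^{2\ell}\ge S$.  Column tokens similarly give the counts
$n[U,\eta,\F]$.  Writing $\sim$ for equality of counts up to moves with zero
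shadows, we obtain
\[
  n[z,E,\F]\sim n[z,0,\F],\qquad n[\F z,0,\F]\sim n[0,0,\F].
\]
The identification of entries gives
$s[\F z,0,\F]=(s-1)[z,0,\F]+[0,0,\F]$.  Hence
$(s-1)n[z,E,\F]\sim(s-1)n[0,0,\F]$.  The left side is $s-1$ times the count of
a row token of $T$, and the same conclusion holds for its column tokens.  As
$|D|=|D'|$, the count can be removed as well.  This completes Step~2.

\smallskip
Since $p$ and $s-1$ are coprime, the two steps give $\partial T\in\Lambda$.
Write $-\partial T$ as a sum of moves, perform each in its own copy of
$\mathcal U$, and adjoin $T$.  This gives $\Gamma^+$.  For $\Gamma^-$, perform
moves with sum $\partial T$, and delete the tokens of $T$ from a block
containing them in one further copy of $\mathcal U$.  In both cases, add
unaltered copies of $\mathcal U$ until their total number is divisible by $S$.
\end{proof}

We next use the following consequence of Weil's bound
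\cite[Theorem~5.41]{LN}.  Let $\chi_1,\dots,\chi_r$ be polynomials of degree one
over a finite field $F$, with distinct roots.  If the multiplicative characters
$\rho_1,\dots,\rho_r$ are not all trivial, then
\begin{equation}\label{eq:weil}
  \Bigl|\sum_\xi\prod_{i=1}^r\rho_i(\chi_i(\xi))\Bigr|\le2r|F|^{1/2},
\end{equation}
where $\xi$ runs over the elements of $F$ that are not roots.

\begin{lemma}[Separating cover]
\label{lem:cover}
For every sufficiently large $k$ there are a set $G$, whose size is a positive
power of $N=(S^k-1)/(S-1)$, injections $\omega:G\to W$ and $\omega':G\to W'$
into $E$-spaces, and good systems $\Sigma^+,\Sigma^-$ in a pair of spaces
$(E\oplus W\oplus U,\ E\oplus W'\oplus U')$, with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item The blocks that are not full are placed at $b=(1,\omega(\gamma),0)$,
        $c=(1,\omega'(\gamma),0)$, one for each $\gamma\in G$.  They are bare in
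        $\Sigma^+$ and stripped in $\Sigma^-$.
  \item For every full block, $b$ has nonzero component in $U$ and $c$ has
        nonzero component in $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within each of $\Gamma^+$ and $\Gamma^-$, match the entries of row tokens with
equal entries of column tokens.  Let $\mathcal E$ be the set of all matched
pairs; it does not depend on $k$.  For $e\in\mathcal E$, fix
$\lambda_e\in\F^\times$ such that the defining triples of its row-token and
column-token entries are $(z,\eta,t)$ and $(\lambda_ez,\eta/\lambda_e,t)$.

The \emph{row data} of a placed block are $b$ and, for each column token, the
transpose $\vartheta:X^\vee\to Z$ of the linear part of $\Theta$.  The first
coordinates of its entries are $z_0b$ for row tokens and
$zb+\vartheta(\bar l)$ for column tokens, where $\bar l$ is the linear part of
$l$.  They depend only on the row data.  The second coordinates depend only on
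the analogous \emph{column data}.  The third depend only on the values
$\Theta(0)$, which we keep throughout.

Let $F=\F_{S^k}$.  Give each block an element $\beta\in F$ so that the bare and
stripped blocks receive $1$, each group of Lemma~\ref{lem:integral} receives an
affine $E$-line, and within each of $\Gamma^\pm$ the elements are nonzero and
pairwise nonproportional over $E$.  This is possible for large $k$.  Give each
column token two linear maps $\vartheta_0,\vartheta_1:X^\vee\to F$.  For
$e\in\mathcal E$ put
\[
  \chi_e(\xi)=
  \frac{z\beta+\vartheta_0(\bar l)+\xi\vartheta_1(\bar l)}
       {\lambda_ez_0\tilde\beta}.
\]
Here the numerator is formed from the column-token entry of $e$, while $z_0$
and $\tilde\beta$ belong to the token and block of its row-token entry.

We can choose the maps so that the $\chi_e$ have degree one and distinct roots.
Indeed, two entries of one column token either have independent forms $\bar l$,
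or have the same $\bar l$ and different $z$.  Each requirement is therefore the
nonvanishing of a nonzero polynomial of degree at most two in the coefficients
of the maps.  There are at most $|\mathcal E|^2$ requirements, and $F$ is large.

Let $\Xi$ be the set of $\xi\in F$ for which every $\chi_e(\xi)$ lies in the
subgroup of order $N$ of $F^\times$.  Define
\[
  G=(\Z/N\Z)^{\mathcal E},\qquad W=F^\Xi,\qquad
  \omega(\gamma)=\prod_e\chi_e^{\gamma_e}\in W.
\]
The indicator of that subgroup is an average of $S-1$ characters.  Hence
\eqref{eq:weil} gives $|\Xi|=(S-1)^{-|\mathcal E|}|F|+O(|F|^{1/2})$.  It also
gives $\sum_{\xi\in\Xi}\rho(\omega(\gamma)(\xi))=O(|F|^{1/2})$ for a faithful
character $\rho$ and $\gamma\ne0$.  The constants depend only on
$|\mathcal E|$.  For large $k$, therefore, $\omega(\gamma)$ is nonconstant on
$\Xi$ whenever $\gamma\ne0$.

Take one copy of every block for each $\gamma\in G$.  Its row data in
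$E\oplus W$ are the original data in the first summand, and
$\omega(\gamma)\beta$ and $\omega(\gamma)(\vartheta_0+\xi\vartheta_1)$ in the
second.  Let $1_e\in G$ be the unit vector at $e$.  By the definition of
$\chi_e$, the first coordinate of the column-token entry of $e$ in copy
$\gamma$ is $\lambda_e$ times that of its row-token entry in copy $\gamma+1_e$.

Construct column data in $E\oplus W'$ in the same way.  The numerator of
$\chi'_e$ now comes from the row-token entry, its denominator is
$\lambda_e\eta_0$ times the element given to the block of the column-token
entry, and we put $\omega'(\gamma)=\prod_e(\chi'_e)^{-\gamma_e}$.  The second
coordinates of the same two entries then have ratio $1/\lambda_e$.  We have
obtained closed systems $\widetilde\Gamma^\pm$.  They are separated, because
proportionality of vectors in copies $\gamma$ and $\gamma'$ makes
$\omega(\gamma-\gamma')$ or $\omega'(\gamma-\gamma')$ constant.  The copies of
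the groups are packets.  Thus the systems are good and satisfy (a).

To obtain (b), let $\mathcal Z=E\oplus W$ and $\hat\gamma=(1,\omega(\gamma))$.
We work in $\mathcal Z\otimes_E\mathcal Z$, and make the same construction for
columns.  Take the union of the systems
\[
  \hat\gamma\otimes\widetilde\Gamma^\pm\quad(\gamma\in G),
  \qquad
  \widetilde\Gamma^\mp\otimes\hat\gamma'\quad(\gamma'\in G\setminus\{0\}).
\]
Nonzero pure tensors are proportional only if their factors are.  The only
coincidences are therefore at $\hat\gamma\otimes\hat\gamma'$ with
$\gamma'\ne0$, where one bare and one stripped block meet.  Merge them, and call
the resulting good system $\Sigma^\pm$.  Its remaining bare or stripped blocks
lie at $\hat\gamma\otimes\hat0$, and its full blocks lie outside
$\mathcal Z\otimes\hat0$.  Identify this subspace with $\mathcal Z$, and let $U$
be a complement.
\end{proof}

Apply Lemma~\ref{lem:cover} for two consecutive values of $k$.  This gives
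data $(G_i,\omega_i,\omega_i')$ for $i=1,2$, with $|G_1|$ and $|G_2|$ coprime.
A \emph{tile} in a product $\mathcal W\times\mathcal W'$ of $E$-spaces is a set
\[
  \{(\iota\omega_i(\gamma),\,\iota'\omega'_i(\gamma)):\gamma\in G_i\},
\]
where $i\in\{1,2\}$ and $\iota,\iota'$ are injective $E$-affine maps.

\begin{lemma}[Two tilings]
\label{lem:tilings}
There is a finite set $\mathcal X\ni0$ in some $\mathcal W\times\mathcal W'$,
with both projections injective, such that $\mathcal X$ and
$\mathcal X\setminus\{0\}$ are each a disjoint union of tiles.
\end{lemma}

\begin{proof}
We describe the first coordinates and check that they are distinct.  The second
coordinates are built in the same way, with the same indices.  Translate so
that $\omega_i(0)=0$.  A \emph{flower} of type $i$ is the set of distinct
nonzero tensors
\[
  (1,\omega_i(\gamma))\otimes\omega_i(\gamma')
  \qquad(\gamma\in G_i,\ \gamma'\in G_i\setminus\{0\}).
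\]
Fixing $\gamma'$ partitions it into tiles.  Fixing $\gamma$ partitions it into
$|G_i|$ \emph{petals}, each of which becomes a tile when $0$ is adjoined.

Choose positive integers with $u_1|G_1|=u_2|G_2|+1$.  Take $u_i$ flowers of type
$i$, all in separate direct summands.  Pair the petals of type $2$ with all but
one of the petals of type $1$.  Let $\mathcal X$ consist of $0$, the flowers, and
the sumsets $B_1+B_2$ of paired petals.  All the listed points are distinct.

To tile $\mathcal X$, use the unpaired petal together with $0$, the tiles of the
flowers of type $2$, and the sets $w+(B_2\cup\{0\})$ for $w\in B_1$.  To tile
$\mathcal X\setminus\{0\}$, use the tiles of the flowers of type $1$ and the
sets $w+(B_1\cup\{0\})$ for $w\in B_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
The affine maps defining a tile extend to linear injections into
$E\oplus\mathcal W$ and $E\oplus\mathcal W'$.  Use them to place $\Sigma^+$ on
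each tile of $\mathcal X$, and $\Sigma^-$ on each tile of
$\mathcal X\setminus\{0\}$.  Give every tile its own summands $U,U'$.  At each
nonzero point of $\mathcal X$, merge the bare block with the stripped one.  By
Lemmas~\ref{lem:cover} and~\ref{lem:tilings}, the result is a good system in
some $(Z,H)$.  Its only block that is not full is bare, and has $b_0=(1,0)$ and
$c_0=(1,0)$.  Enlarge $Z$ or $H$ so that their dimensions agree.

Replace $Z$ by $Z\oplus Eb_\infty$, and consider these affine $E$-lines:
\begin{itemize}[leftmargin=*]
  \item the translate by $\xi b_\infty$ of the line of each packet, for every
        $\xi\in E^\times$;
  \item $b+Eb_\infty$, for one nonzero $b$ in each one-dimensional $E$-subspace
        of $Z$ that carries no block;
  \item $b_\infty+Eb_0$.
\end{itemize}
The nonzero $E$-multiples of each line form a strip of order $S$.  These strips
partition the rows that lie neither in $Eb_0$ nor in a full block.  Treat $H$
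in the same way; counting shows that it has equally many strips.

Pair the strips, and add the functions of Lemma~\ref{lem:fill} to the function
of Lemma~\ref{lem:realize}.  Identify both enlarged spaces with $E\oplus Z_1$,
keeping $b_0=c_0=(1,0)$.  The sum is the required $h$.
\end{proof}

\section{Negative partitions and Type II depth}

The divisibility condition is
\begin{equation}\label{eq:div}
  2\alpha_i\in(s-1)R\qquad(1\le i\le d).
\end{equation}
Since $q\equiv1\pmod{s-1}$, it says that $s-1$ divides $\alpha_iq(q+1)$ whenever
$q$ is a power of $s$ with $q\alpha$ integral.  It was not needed in
Section~\ref{sec:absorb}, and enters only through the next lemma.

\begin{lemma}[Fractional solution]
\label{lem:fractional}
Assume~\eqref{eq:div}.  In arbitrarily large even dimension there are a space
$V_0$, an invariant function $f_0$, and partitions
$V_0=D_0\sqcup\dots\sqcup D_e$ and $V_0^\vee=D'_0\sqcup\dots\sqcup D'_e$, such
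that $f_0$ on $D_i$ and $f_0^*$ on $D_i'$ have one constant value $x_i$.
Moreover $0\in D_0$, $0\in D'_0$, $x_0=\phi_0$, and $(D_i,D_i',x_i)$ is
absorbable for $i\ge1$.
\end{lemma}

\begin{proof}
Put $R'=\frac2{s-1}R$, which contains $R$.  Suppose that $t\in R'$ and
$|t|\le\alpha_0$.  By~\eqref{eq:div}, $\alpha+t\phi_0$ is a probability vector
with coordinates in $R$.  Hence
\begin{equation}\label{eq:small}
  t\phi_0\in\Delta_M\quad\text{for all large powers $M$ of $s$}.
\end{equation}

Let $\epsilon=\gcd(2,s-1)$.  Choose $(s+1)/\epsilon$ lines through $0$ in
$\F^2$.  Let $C$ be the set of their nonzero points, and $C'$ the set of nonzero
points on their annihilators.  Then
\[
  \kappa_0=\1_{\{0\}}-\frac{\epsilon}{s-1}\1_C
  \quad\text{has}\quad
  \kappa_0^*(0)=1,\quad
  \kappa_0^*(u)=-\frac{2-\epsilon\1_{C'}(u)}{s-1}\quad(u\ne0).
\]
Thus $\kappa_0$ is $R'$-valued and equidistributed with $\kappa_0^*$.  Extend it
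by~\eqref{eq:subspace} to a space $V_1$ of order $q_1^2$ and dimension at least
four, with $q_1\ge2/\alpha_0$.  Set
\[
  \kappa=\1_{\{0\}}+(\kappa_0-1)/q_1,
  \qquad\text{so that}\qquad
  \kappa^*=\1_{\{0\}}+(\kappa_0^*-1)/q_1.
\]
These functions are invariant, $R'$-valued and equidistributed.  They equal $1$
at the origin and have absolute value at most $\alpha_0$ elsewhere.

Let $B$ be the field of order $q_1^2$.  Choose a zero-sum $\mu:B\to R$ that is
$1$ at $0$, is $-1/q_1$ at $q_1$ other elements, and vanishes elsewhere.  Put
$V_2=B^r\times B^r$, with the pairing
$\Tr_{B/\F}\sum_i(y_i\eta_i-z_i\zeta_i)$.  Take direct sums of Dillon's spread
function~\cite{Dillon}:
\[
  \Pi(y,z)=\sum_{i=1}^ry_i/z_i,\qquad
  \Pi'(\eta,\zeta)=\sum_{i=1}^r\zeta_i/\eta_i,
\]
where division by zero gives zero.  For a nontrivial additive character $\Psi$
of $B$, summing first over $y$ shows that $(\Psi\circ\Pi)^*=-\Psi\circ\Pi'$.
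Consequently
\[
  (k\otimes(\mu'\circ\Pi))^*=k^*\otimes(\mu'\circ\Pi')
\]
for every function $k$ on $V_1$ and every zero-sum $\mu'$ on $B$.  The maps
$\Pi,\Pi'$ are invariant and equidistributed.  They vanish on $Y_2=\{z=0\}$ and
$Y_2^\perp$, respectively.

Let $V_0=V_1\times V_2$ and $f_0=(\kappa\otimes(\mu\circ\Pi))\,\phi_0$.  Pair
the $\F^\times$-orbits $O$ of $V_1$ with the orbits $O'$ of $V_1^\vee$ so that
$\kappa(O)=\kappa^*(O')$; this pairs the two zero orbits.  The parts are
\[
  D=O\times\Pi^{-1}(j),\qquad D'=O'\times\Pi'^{-1}(j)\qquad(j\in B),
\]
with value $x=\kappa(O)\mu(j)\phi_0$.  The choice $O=\{0\}$, $j=0$ gives $D_0$
and $D_0'$.  We verify Definition~\ref{def:absorbable} for the others.

For (A), first let $O=\F^\times v$ and $O'=\F^\times u$ be nonzero.  Since
$\dim V_1\ge4$, there are half-dimensional subspaces $L,L'$ with
$v\in L\setminus L'$ and $u\in L'^\perp\setminus L^\perp$.  Let $Y_1$ be a
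common complement of $L$ and $L'$, and take
\[
  Y=Y_1\times Y_2,\qquad
  g=\kappa(v)\bigl((\1_L-\1_{L'})\otimes(\mu\circ\Pi)\bigr)\phi_0.
\]
Here $(\1_L-\1_{L'})^*=\1_{L'^\perp}-\1_{L^\perp}$, and
$|L\cap L'|=|L^\perp\cap L'^\perp|$.  If instead $O=\{0\}$ and $j\ne0$, choose
$j'\in B\setminus\{0,j\}$ and any half-dimensional $Y_1$, and take
\[
  Y=Y_1\times Y_2,\qquad
  g=\mu(j)\bigl(\kappa\otimes(\1_{\Pi=j}-\1_{\Pi=j'})\bigr)\phi_0.
\]
In both cases the disjointness, the equidistribution and the four identities
in (A) hold.  The values of all these functions lie in a finite set of vectors
covered by~\eqref{eq:small}, and that set is independent of $r$.  Fix one $M$
for all of them.

For (B), work in the group ring $\Z[B]$ of the additive $p$-group $B$.  Some
power of its augmentation ideal, say the $k$th, lies in $M\Z[B]$.  Expand
\[
  [\Pi(y,z)]=\prod_{i=1}^r\bigl(1+([y_i/z_i]-1)\bigr)
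\]
and take the coefficient of $[j]$.  Modulo $M$, this writes $\1_{\Pi=j}$ as a
sum $P_0$ of invariant integer-valued functions, each depending on at most $k$
pairs $(y_i,z_i)$.  The values of $(\1_O\otimes P_0)^*$ lie in
$q_1^{-1}|B|^{r-2k}\Z$, which is contained in $M\Z$ for large $r$.  So
$P'=\1_O\otimes P_0$ satisfies $P'\equiv\1_D$ and $P'^*\equiv0$ modulo $M$.  The
same argument in $V_0^\vee$ gives $P''$ with $P''\equiv0$ and
$P''^*\equiv\1_{D'}$.  Take $P=P'+P''$.
\end{proof}

\begin{theorem}[Existence of negative partitions]
\label{thm:main}
Let $s$ be a power of a prime $p$, and let $\alpha_0,\dots,\alpha_d$ be positive
elements of $\Z[1/p]$ with sum $1$.  The following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item $2\alpha_i\in(s-1)\Z[1/p]$ for $1\le i\le d$.
  \item For some $m$, the space $\F_s^{2m}$ has a negative partition with
        densities $\alpha$.
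  \item For all sufficiently large $m$, it has such a partition.
\end{enumerate}
In (c), the partition can be chosen to satisfy~\eqref{eq:sums} for a solution
$f$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b).  In (b), invariance forces $s-1$ to divide
$|A_i|=\alpha_iq(q+1)$ for $i\ge1$, which gives (a).

Assume (a).  Fix $k_0\ge1$ with $s^{k_0}\alpha$ integral.  Take $f_0$ from
Lemma~\ref{lem:fractional}, with $|V_0|=S^2$ and $S\ge s^{2k_0+2}$.  For
$1\le i\le e$, Lemma~\ref{lem:absorb} gives a space $Z_i$ over $E=\F_S$ and a
function $h_i$.  Put $Z=Z_1\oplus\dots\oplus Z_e$.  Extend $f_0$ and each $h_i$
to $V_0\times Z^\vee\times Z$ by tensoring with the indicator of row $0$ in
every missing factor, and let
\[
  f=f_0+h_1+\dots+h_e.
\]

Over $z=0$, the function $f$ equals $\phi_0$ above $D_0$ and $x_i+h_i\in\Phi$
above $D_i$.  Over $z\in Z_i\setminus\{0\}$ it equals $h_i\in\Phi$.  It vanishes
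over every other $z$.  By~\eqref{eq:subspace}, $f^*$ has the same description.
Choose any identification $V_0=E^\vee\times E$.  The rows on which $f$ vanishes
are partitioned by the strips $E\oplus E^\times b$, where $Eb$ runs over the
one-dimensional subspaces of $Z$ contained in no $Z_i$.  The same is true of
the columns on which $f^*$ vanishes.  Filling these strips by
Lemma~\ref{lem:fill} gives a solution, in a dimension $2m_0$ with
$m_0\ge2k_0+2$.

It remains to reach every large dimension.  Suppose that a solution has row
space $Z$ of dimension $m\ge m_0$, and let $k\in\{k_0,k_0+1\}$.  Add a summand
$\F_{s^k}$ to the row and column spaces, and extend the solution
by~\eqref{eq:subspace}.  Write $Z=\F_{s^k}\oplus\F_{s^{m-k}}$, and choose a
linear injection $\iota:\F_{s^k}\to\F_{s^{m-k}}$.  The new rows are partitioned
by the strips
\[
  \{(w,\xi\iota(z),z):w\in\F_{s^k},\ z\in\F_{s^k}^\times\}
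  \qquad(\xi\in\F_{s^{m-k}}),
\]
and so are the new columns.  Filling them gives a solution in dimension
$2(m+k)$.  Since $k_0$ and $k_0+1$ are coprime, (c) follows.
\end{proof}

\begin{corollary}[Type II depth]
\label{cor:depth}
Let $p\mid K$.  A $p$-ary Type~II bent partition of depth $K$ exists if and only
if $p\in\{2,3\}$ and $K$ is a power of $p$.  In that case one exists in every
sufficiently large even dimension.
\end{corollary}

\begin{proof}
Let $s=p\in\{2,3\}$ and $K=p^t$.  Condition~\eqref{eq:div} holds for
$\alpha=(1/K,\dots,1/K)$.  Take a solution $f$, and write
$f^*(u)=\phi_{j(u)}$.  For complex numbers $c_0,\dots,c_{K-1}$ with sum zero,
\eqref{eq:sums} gives
\begin{equation}\label{eq:walsh}
  \sum_ic_i\sum_{v\in A_i}\psi(u(v))=-q\,c_{j(u)}.
\end{equation}
When the $c_i$ are the $p$th roots of unity, each taken $K/p$ times, this has
modulus $q$.  The partition is therefore bent, and its sizes are those of
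Type~II.

Conversely, the depth of every bent partition is a power of
$p$~\cite[Corollary~4.2]{Wu}.  Suppose that $p\ge5$.  Uniting the cells in groups
of $K/p$ reduces us to $K=p$.  Fix $u\ne0$, and put
$z_i=\sum_{v\in A_i}\psi(u(v))$ and $\zeta=e^{2\pi\sqrt{-1}/p}$.  Then
$\sum_iz_i=0$, and $|\sum_i\zeta^{\pi(i)}z_i|^2=q^2$ for every permutation
$\pi$.  Let $i,j,k,l$ be distinct, with images $0,1,a,a+1$ under $\pi$, where
$a\in\{2,3\}$.  The second difference of this identity under the transpositions
$(i\,j)$ and $(k\,l)$ is
\[
  2|1-\zeta|^2\operatorname{Re}
  \bigl(\zeta^{-a}(z_i-z_j)\overline{(z_k-z_l)}\bigr)=0.
\]
Using both values of $a$ gives $(z_i-z_j)(z_k-z_l)=0$.  Thus all but one of the
$z_i$ are equal, so $z_i=w(\1_{i=j(u)}-1/p)$ for a unique index $j(u)$ and some
$w$ with $|w|=q$.

We finish with the count used in~\cite{WWFLL} for the weakly regular case.
Galois conjugation shows that $j(\lambda u)=j(u)$ for
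$\lambda\in\F_p^\times$.  Hence $p-1$ divides $b=\#\{u\ne0:j(u)=1\}$.  Parseval's
identity reads
\[
  q^2\Bigl(\frac{q^2-1}{p^2}+b\Bigl(1-\frac2p\Bigr)\Bigr)
  =|A_1|\,(q^2-|A_1|).
\]
With $|A_1|=q(q+1)/p$, it gives $b=q(q+1)/p\equiv2\pmod{p-1}$.  This is
impossible for $p\ge5$.
\end{proof}

\section{Consequences and limits}

A $(c,t-1)$ \emph{NLP-packing} in an abelian group of order $t^2c^2$ consists of
$t-1\ge1$ disjoint $\NL(tc,c)$ sets such that the remaining nonzero elements
form an $\NL(tc,c-1)$ set~\cite{JL}.

\begin{corollary}[NLP-packings]
\label{cor:nlp}
Let $t>1$.  Some abelian $p$-group has a $(c,t-1)$ NLP-packing, for some $c$, if
and only if $p\in\{2,3\}$ and $t$ is a power of $p$.  In that case every
sufficiently large elementary abelian $p$-group of square order has one.
\end{corollary}

\begin{proof}
Existence is Theorem~\ref{thm:main} with $s=p$ and $t$ equal densities.
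Conversely, $t$ and $c$ are powers of $p$.  A set with rational character sums
is preserved by multiplication by every integer prime to $p$, and the nonzero
orbits of these maps have sizes divisible by $p-1$.  Hence $p-1$ divides
$c(tc+1)$, which is congruent to $2$ modulo $p-1$.
\end{proof}

Theorem~\ref{thm:main} has content even for a single set.  For instance, it
gives $\NL(q,q/8)$ sets in elementary abelian $2$-groups, for which we know of
no earlier construction.

\begin{corollary}[Two-weight codes]
\label{cor:codes}
Fix $\rho\in\Z[1/p]$ with $0<\rho<1$.  Let $m$ be sufficiently large, $q=s^m$
and $r=\rho q$.  There is a projective linear code over $\F_s$ of length
$r(q+1)/(s-1)$ and dimension $2m$, with nonzero weights $rq/s$ and $(r+1)q/s$,
if and only if this length is an integer.
\end{corollary}

\begin{proof}
Integrality is~\eqref{eq:div} for $\alpha=(1-\rho,\rho)$.  Use one vector from
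each orbit in $A_1$ as a column of a generator matrix, as in~\cite{CK}.  The
word defined by $u\ne0$ has weight
$(|A_1|-\sum_{v\in A_1}\psi(u(v)))/s$, which is $rq/s$ or $(r+1)q/s$.
\end{proof}

A decomposition of a complete graph into negative Latin square type graphs is
an amorphic association scheme~\cite{vanDam}.  Theorem~\ref{thm:main} therefore
gives amorphic translation schemes with any number of classes and any
admissible densities.

Equation~\eqref{eq:walsh} also applies when the $c_i$ are the values of a
nontrivial character of an abelian group of order $K$.  Thus, for
$p\in\{2,3\}$, every nontrivial abelian $p$-group, cyclic or not, is the range
of a perfect nonlinear function on $\F_p^{2m}$ with the Type~II fibre sizes.
In the terminology of K\"olsch and Polujan~\cite{KoP}, these functions are
almost balanced of type $(-)$.

The theorem is asymptotic.  Its threshold is computable from the proof but
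very large, and the least dimension of a Type~II partition of depth $8$ or $9$
remains undetermined.  The densities are fixed before the dimension grows, so
the theorem does not produce $\NL(q,r)$ sets for all feasible $r$ at a given
$q$.  No step relies on computation, and the proof has not been formalized.

\section{Conclusion}

For fixed densities in $\Z[1/p]$ and large even dimension, the only obstruction
to a negative partition of $\F_s^{2m}$ is that its sets must be unions of scalar
orbits:
\[
  s-1\ \big|\ \alpha_iq(q+1)\qquad(1\le i\le d).
\]
For equal densities over the prime field, this says that $p\le3$.  Together with
Wu's theorem and the spread construction, Corollary~\ref{cor:depth} completes
the list of depths of bent partitions of each type.  Type~I has every
prime-power depth, and Type~II has exactly the depths $2^t$ and $3^t$ with
$t\ge1$.

\end{document}
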